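\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\mG}{\mathbb{G}}
\newcommand{\mX}{\mathbb{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title[A quasilinear thermoelastic plate]{Endpoint well-posedness, large solutions and non-uniqueness for a quasilinear thermoelastic plate system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 74F05; Secondary: 35K59, 35A02, 35B40.}
\keywords{Quasilinear thermoelastic plates, critical spaces, maximal regularity, exponential decay, convex integration.}

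\begin{document}

\begin{abstract}
Lasiecka and Wilke solved a quasilinear thermoelastic plate system globally in time for data that are small in a subcritical Sobolev space. We show that smallness in the endpoint space $B^0_{\infty,\infty}$ suffices, and that the initial curvature may have any prescribed size. For an explicit class of saturating nonlinearities no smallness is needed in dimensions one and two. For the cubic model, uniqueness fails among weak solutions that are continuous in time with values in every $L_q$, $q<\infty$.
\end{abstract}

\maketitle

\section{Introduction}

This paper asks how large and how rough the initial state of a nonlinear thermoelastic plate can be if its motion is to be global, unique and exponentially stable.

Lasiecka, Maad and Sasane \cite{LMS} constructed global, exponentially decaying finite energy solutions of the model below for $n\le3$, without uniqueness. Lasiecka and Wilke \cite{LW} used weighted maximal regularity to obtain unique global strong solutions in every dimension, for data small in a Sobolev space that embeds into a H\"older space. Later work treats small smooth data in the whole space \cite{RU}, or adds rotational inertia and second sound \cite{LPW1,LPW2}. For the parabolic model on a bounded domain, the theorem of \cite{LW} is the best result on unique global solutions that we know of.

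Fix $n\ge1$, $a>0$ and a bounded domain $\Omega\subset\mR^n$ with $C^2$ boundary. The displacement $W$ and the temperature $\Theta$ satisfy
\begin{equation}\label{plate}
\begin{cases}
W_{tt}+\Delta^2W-\Delta\Theta+a\Delta(\phi(\Delta W))=0&\text{in }(0,T)\times\Omega,\\
\Theta_t-\Delta\Theta+\Delta W_t=0&\text{in }(0,T)\times\Omega,\\
W=\Delta W=\Theta=0&\text{on }(0,T)\times\partial\Omega,\\
(\Delta W,W_t,\Theta)|_{t=0}=x_0=(Z_0,U_0,\Theta_0).
\end{cases}
\end{equation}
The \emph{cubic model} is the case $\phi(s)=s^3$. We call $\Delta W$ the curvature and write $\sigma(s)=s+a\phi(s)$. Our standing hypothesis is the following.

\medskip
\noindent\textbf{Assumption 1}: $\phi(0)=0$, and $\phi'$ exists and is locally Lipschitz.
\medskip

In \cite{LW} it is assumed that $\phi\in C^{3-}$ and $\phi(0)=\phi'(0)=\phi''(0)=0$.

\section{Main Results}

\subsection{Notation}
Points of $\Omega$ are denoted by $y$, the operator $\Delta$ carries Dirichlet conditions, and $|\cdot|_p$ is the norm of $L_p=L_p(\Omega)$. Spaces of scalar and of vector valued functions get the same symbol. Let $J=(0,T)$, $0<T\le\infty$.

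\begin{itemize}
\item For $1<p<\infty$ and $1/p<\mu\le1$, put $X_1=W^2_p\cap W^1_{p,0}$ and
\[
\mE^p_\mu(J)=W^1_{p,\mu}(J;L_p)\cap L_{p,\mu}(J;X_1),
\]
where the index $\mu$ stands for the time weight $t^{1-\mu}$. The trace space is $X_{p,\mu}=(L_p,X_1)_{\mu-1/p,p}$. We omit $\mu$ when $\mu=1$.
\item $C_0$ and $C_0^\beta$ consist of the continuous, respectively $\beta$-H\"older, functions on $\overline\Omega$ that vanish on $\partial\Omega$. The H\"older seminorm of exponent $1/2$ is $[u]$.
\item For $g\in C(J;C_0)$ let
\[
N(g)=\sup_{t\in J}t^{1/4}[g(t)],\qquad \|g\|=\sup_{t\in J}|g(t)|_\infty+N(g).
\]
These norms define Banach spaces $\mG$ and $\mX$, respectively.
\item For $u\in H^{-1}(\Omega)$ let
\[
|u|_{\cB_T}=\sup_{0<t<T}t^{1/4}[e^{t\Delta}u],\qquad \cB=\{u:\ |u|_\cB:=|u|_{\cB_\infty}<\infty\}.
\]
By \eqref{holder} below, $|u|_\cB\simeq\sup_{h>0}h|\Delta e^{h\Delta}u|_\infty\le C|u|_\infty$. Thus $\cB$ is the space $B^0_{\infty,\infty}$ of the Dirichlet Laplacian.
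\end{itemize}

In the variable $x=(Z,U,\Theta)=(\Delta W,W_t,\Theta)$, problem \eqref{plate} reads
\begin{equation}\label{sys}
x_t=\Delta F(x),\quad x(0)=x_0,\qquad F(x)=(U,\ \Theta-\sigma(Z),\ \Theta-U).
\end{equation}
A \emph{weak solution} is a function $x\in C([0,T);H^{-1})$ with $x(0)=x_0$ such that $x,F(x)\in L_2((0,T')\times\Omega)$ for all $T'<T$ and $\frac{d}{dt}(x,\varphi)=(F(x),\Delta\varphi)$ for all $\varphi\in H^2\cap H^1_0$. Equivalently, $w=\Delta^{-1}x$ lies in $\mE^2(0,T')$ and $w_t=F(x)$. Weak solutions of linear systems are defined in the same way.

The range of exponents in \cite{LW} is
\begin{equation}\label{range}
p>1+\tfrac n2,\qquad \tfrac{n+2}{2p}<\mu\le1 .
\end{equation}
In this range $X_{p,\mu}\hookrightarrow C_0^\beta$ for some $\beta\in(0,1/2)$.

\subsection{Formulation of the result}

\begin{theorem}\label{th:1}
Let $R>0$ and suppose that $\sigma'>0$ on $[-R,R]$. There are constants $\rho,r,\omega,C>0$, depending only on $\Omega$, $\sigma$ and $R$, with the following properties. Let $0<T\le\infty$, and let $x_0\in H^{-1}$ satisfy
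\begin{equation}\label{data}
|Z_0|_\infty\le R,\qquad |x_0|_{\cB_T}\le\rho .
\end{equation}
\begin{enumerate}
\item There is exactly one weak solution on $J$ with $\|x-e^{t\Delta}x_0\|\le r$. It satisfies $\|x-e^{t\Delta}x_0\|\le C|x_0|_{\cB_T}$.
\item If \eqref{range} holds and $x_0\in X_{p,\mu}$, then $x\in\mE^p_\mu(0,T')$ for all $T'<T$. In this case $x$ is the only weak solution whose curvature is continuous on $[0,T)\times\overline\Omega$.
\item If $T=\infty$, then for all $p\in(1,\infty)$ and $\tau>0$
\begin{align*}
|x(t)|_\cB&\le Ce^{-\omega t}|x_0|_\cB,&&t\ge0,\\
|x(t)|_{X_p}&\le C(p,\tau)e^{-\omega t}|x_0|_\cB,&&t\ge\tau .
\end{align*}
\item If $T=\infty$ and $x_0$ is as in (2), then
\[
|e^{\omega t}x|_{\mE^p_\mu(\mR_+)}+\sup_{t\ge0}e^{\omega t}|x(t)|_{X_{p,\mu}}\le C'|x_0|_{X_{p,\mu}},
\]
where $C'$ is uniform for $x_0$ in bounded subsets of $X_{p,\mu}$.
\end{enumerate}
\end{theorem}

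We have $|u|_{\cB_T}\le CT^{1/4}[u]$ on $C_0^{1/2}$, which is dense in $C_0$. Hence $|u|_{\cB_T}\to0$ as $T\to0$ for every $u\in C_0$, and we get the following.

\begin{corollary}\label{c:1}
If $\phi'\ge0$, as in the cubic model, Theorem \ref{th:1} holds for every $R>0$. It applies to every $x_0\in C_0$ when $T$ is small enough.
\end{corollary}

The space of data cannot be enlarged as long as the curvature is to remain bounded.

\begin{proposition}\label{p:nec}
If a weak solution has $Z\in L_\infty(J\times\Omega)$, then $x_0\in L_\infty\times\cB\times\cB$.
\end{proposition}

\begin{remark}\label{r:ex}
Condition \eqref{data} with $T=\infty$ admits large data. Suppose $0\in\Omega$. Take a smooth $\chi$ supported in a small ball about $0$, with $0\le\chi\le\chi(0)=1$, and put $Z_0=\frac Rk\sum_{j=1}^k\chi(2^j\cdot)$. By \eqref{gauss} below,
\[
h|\Delta e^{h\Delta}\chi(2^j\cdot)|_\infty\le C\min\{4^jh,(4^jh)^{-n/2}\}.
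\]
So $|Z_0|_\infty=R$, while $|Z_0|_\cB\le CR/k\le\rho$ for large $k$. Velocity and temperature may even have infinite energy: on $\Omega=(0,\pi)$ the series $\sum_j\sin(2^jy)$ belongs to $\cB\setminus L_2$.
\end{remark}

\subsection{Comments}

\begin{enumerate}
\item Theorem \ref{th:1} and Corollary \ref{c:1} contain all four assertions of \cite[Theorem 2.1]{LW}. Indeed, $\sigma'(0)=1$ there, and $X_{p,\mu}\hookrightarrow L_\infty\hookrightarrow\cB$. The further restrictions $p>\frac{n+4}2$ and $\mu>\frac{n+4}{4p}+\frac12$ in the local result of \cite{LW} are not needed. The space $\cB$ also contains $X_{p,\mu}$ at the scaling critical weight $\mu=\frac{n+2}{2p}$; see \cite{PSW} for critical weights in general.

\item General results on quasilinear parabolic problems with critical data are due to Koch and Lamm \cite{KL} (small bounded data), Gallagher and Moussa \cite{GM} ($B^{n/p}_{p,1}$ on the torus), and Auscher and Bechtel \cite{AB} (scalar equations). The closest work is that of Chen, Hu and Nguyen \cite{CHN}. Time-weighted H\"older norms, and freezing the coefficient at the point where the solution is evaluated, are the basis of their method as well as ours. Their general estimates concern symmetric positive symbols, and their smallness condition for global solutions of quasilinear systems is in a supremum norm. They note that local existence can be proved under Besov conditions, and do so for the Peskin problem. For the harmonic map flow, which is semilinear, Wang \cite{Wang} allows data of large amplitude and small mean oscillation. Our system is not symmetric and has no maximum principle, and for the data of Remark \ref{r:ex} its principal part is far from every constant one.

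\item As pointed out in \cite[Section 2.3]{LW}, global solutions with large data and unique solutions were known only in different classes, and uniqueness in the finite energy framework $x(t)\in L_2$ was left open. The next two theorems address this question.
\end{enumerate}

We first remove the smallness condition for materials whose stiffness varies in a controlled range. For $c>0$ let
\[
\delta_0(c)=\min_{s\in\mR}\Big|c-s^2+\frac{is}{1+is}\Big|\in(0,c].
\]

\begin{theorem}\label{th:2}
Suppose that $\delta:=\sup_\mR|\sigma'-c|<\delta_0(c)$ for some $c>0$. This is the case if $0\le a\phi'\le9/10$.
\begin{enumerate}
\item For every $n$, every $T\le\infty$ and every $x_0\in H^{-1}$ there is exactly one weak solution.
\item Let $n\le2$ and $T=\infty$, and assume \eqref{range}. There is $\omega>0$, independent of $x_0$, such that $e^{\omega t}x\in\mE^p(\tau,\infty)$ for all $\tau>0$. If $x_0\in X_{p,\mu}$, of any size, then $e^{\omega t}x\in\mE^p_\mu(\mR_+)$.
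\item For $n\ge3$, assertion (2) holds if $\delta$ is smaller than a positive constant depending only on $c$ and $\Omega$.
\end{enumerate}
\end{theorem}

An example is the saturated cubic law $\phi(s)=s^3/(1+s^2)$ with $a\le4/5$. The condition $\delta<\delta_0(c)$ is the circle criterion of control theory \cite{Zames}. The gain of integrability used for $n=2$ follows ideas of Gr\"oger \cite{Gr} and of Ne\v cas and \v Sver\'ak \cite{NS}.

Without saturation, assertion (1) is false, even for zero data.

\begin{theorem}\label{th:3}
Let $\phi(s)=s^3$ and $n\ge1$. Let $Q$ be an open ball with $\overline Q\subset J\times\Omega$, and let $\bar x$ be a weak solution whose curvature is continuous on $\overline Q$. For all $q\in[1,\infty)$ and $\eps>0$ there is a weak solution $x\ne\bar x$ such that
\[
\operatorname{supp}(x-\bar x)\subset\overline Q,\qquad x-\bar x\in\bigcap_{p<\infty}C(J;L_p),\qquad\sup_t|x(t)-\bar x(t)|_q\le\eps .
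\]
\end{theorem}

One may take for $\bar x$ any solution from Theorem \ref{th:1} or from \cite{LW}. In particular, the cubic model has infinitely many weak solutions that start from rest and have finite, continuous energy. In contrast, two weak solutions with the same data and $Z^2\le3/(10a)$ coincide: apply Theorem \ref{th:2}(1) after changing $\phi$ outside this range. So small curvature in $L_q$ forces uniqueness exactly when $q=\infty$.

Theorem \ref{th:3} is proved by convex integration. We draw on \cite{MRS,DS} for the general scheme, on \cite{AFS} for perturbations of growing amplitude, and on \cite{CL} for concentration in time. There are results of the same kind for the Navier--Stokes equations \cite{BV} and for a semilinear wave equation \cite{QZ}. The ingredient specific to the plate is the family of travelling waves in Lemma \ref{l:waves}.

Two questions on the cubic model are not settled here. One is global regularity for arbitrary large data. The other is uniqueness among weak solutions that also satisfy the energy inequality or $\nabla\Theta\in L_2(J\times\Omega)$. We claim neither property for the solutions of Theorem \ref{th:3}.

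\section{Proof of Theorem \ref{th:1}}

We linearize at the heat extension of the data. The resulting coefficient may vary by a large amount, but it varies little on each parabolic scale, and this is enough for a Schauder estimate that is uniform in $T$. Sobolev regularity then comes from the linear system satisfied by $F(x)$.

\subsection{The linear system and maximal regularity}
Let $e_2=(0,1,0)^\top$ and
\[
M_c=\begin{pmatrix}0&1&0\\-c&0&1\\0&-1&1\end{pmatrix},\qquad\text{so that}\quad F'(x)=M_{\sigma'(Z)}.
\]
For $c>0$ the characteristic polynomial $\lambda^3-\lambda^2+(1+c)\lambda-c$ has positive derivative on $\mR$ and changes sign in $(0,1)$. So $M_c$ has one real eigenvalue $\lambda_1\in(0,1)$ and two non-real ones, with real part $(1-\lambda_1)/2>0$. Hence
\begin{equation}\label{diag}
e^{t\Delta M_c}=\sum_{j=1}^3\Pi_je^{t\lambda_j\Delta}.
\end{equation}
For $c$ in a compact subset of $(0,\infty)$, the projections $\Pi_j$ are bounded and the $\lambda_j$ stay in a compact subset of $\{\operatorname{Re}\lambda>0\}$. Let $-\omega_c<0$ be the spectral bound of $M_c\Delta$. The unique weak solution of $d_t=\Delta(M_cd+g)$, $d(0)=0$, is
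\[
\cS_cg(t)=\Delta\int_0^te^{(t-s)\Delta M_c}g(s)\,ds .
\]

The following lemma is standard.

\begin{lemma}\label{l:mr}
Let $1<p<\infty$, $1/p<\mu\le1$ and $T<\infty$, and let $b\ge c_1>0$ be continuous on $\overline J\times\overline\Omega$. For $f\in L_{p,\mu}(J;L_p)$ and $v_0\in X_{p,\mu}$, the problem
\begin{equation}\label{nondiv}
v_t=M_b\Delta v+f,\qquad v(0)=v_0,
\end{equation}
has a unique solution in $\mE^p_\mu(J)$, and
\begin{equation}\label{mr}
|v|_{\mE^p_\mu(J)}\le C\big(|f|_{L_{p,\mu}(J;L_p)}+|v_0|_{X_{p,\mu}}\big).
\end{equation}
If $T=\infty$ and $b(t)$ tends uniformly to a constant $c$, the same holds for $M_b\Delta+\omega$, $0\le\omega<\omega_c$. For fixed $c_1,c,\omega$, the constant is uniform on sets of coefficients that are relatively compact in the supremum norm.
\end{lemma}

\begin{proof}
For fixed $t$, the operator $-M_{b(t,\cdot)}\Delta$ is normally elliptic with continuous coefficients. The Dirichlet condition satisfies the Lopatinskii--Shapiro condition, since the half-line problem diagonalizes into three scalar Dirichlet problems. Such operators on bounded $C^2$ domains have maximal $L_p$-regularity on finite intervals \cite[Theorem 8.2]{DHP}, and maximal $L_p$-regularity implies maximal $L_{p,\mu}$-regularity \cite{PS}. The exponentially stable operator $M_c\Delta+\omega$ has these properties on $\mR_+$. Divide $J$ into finitely many intervals on each of which $b$ is uniformly close to a time-independent coefficient, and use a Neumann series on each. A Neumann series also shows that $C$ is locally bounded as a function of $b$.
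\end{proof}

\subsection{Representation as a linear system for $F(x)$}
In this subsection we assume $0<c_1\le\sigma'\le c_2$ on $\mR$. Then $F$ is bi-Lipschitz, with
\[
F^{-1}(v)=(\sigma^{-1}(v_1-v_2+v_3),\ v_1,\ v_1+v_3).
\]
Both $G=F$ and $G=F^{-1}$ vanish at $0$ and have a locally Lipschitz derivative. By the Gagliardo--Nirenberg inequality $|\nabla v|_{2p}^2\le C|v|_\infty|v|_{W^2_p}$, we obtain
\begin{equation}\label{comp}
|G(v)|_{W^2_p}\le C(|v|_\infty)\,|v|_{W^2_p},\qquad|\partial_tG(v)|\le C|v_t|.
\end{equation}
So for bounded $x$ the norms of $x$ and $F(x)$ in $\mE^p_\mu$ are comparable, with or without an exponential weight.

\begin{lemma}\label{l:smooth}
Let $x$ be a weak solution, let $I=(t_0,t_1)\subset J$ be bounded, and let $x\in L_p(I\times\Omega)$. Put
\[
b_h(t)=\int_0^1\sigma'\big(\theta Z(t+h)+(1-\theta)Z(t)\big)\,d\theta .
\]
Suppose that \eqref{mr}, with $\mu=1$ and $v_0=0$, holds for $b_h$ on $(t_0,t_1-h)$ with a constant $C_*$ independent of small $h>0$. Then $v=F(x)$ satisfies
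\[
|(t-t_0)v|_{\mE^p(I)}\le C_*|v|_{L_p(I\times\Omega)},\qquad v_t=M_{\sigma'(Z)}\Delta v\quad\text{in }I\times\Omega .
\]
\end{lemma}

By Lemma \ref{l:mr}, the hypothesis on $b_h$ holds for every $p$ if $Z$ is continuous on $\overline I\times\overline\Omega$.

\begin{proof}
The average
\[
v^h(t)=\frac1h\int_t^{t+h}F(x)\,ds=\frac1h\Delta^{-1}\big(x(t+h)-x(t)\big)
\]
belongs to $\mE^p(t_0,t_1-h)$ and solves $v^h_t=M_{b_h}\Delta v^h$. Thus $(t-t_0)v^h$ solves \eqref{nondiv} with $b=b_h$, $f=v^h$ and zero initial value. Apply \eqref{mr} and pass to the weak limit as $h\to0$. The equation for $v$ follows from $x_t=\Delta v$ and the chain rule.
\end{proof}

\subsection{Supporting estimates}
We use two known facts. First, for $k\ge0$ and $|\arg z|\le\vartheta<\pi/2$, the kernel of $\Delta^ke^{z\Delta}$ is bounded by
\begin{equation}\label{gauss}
C|z|^{-k-n/2}\exp\big(-\kappa|y-y'|^2/|z|\big),
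\end{equation}
with $C,\kappa>0$ depending on $k$ and $\vartheta$. This follows from \cite[Theorem 3.4.8]{Dav} and Cauchy's formula. Second, for $0<\beta<1$ and bounded $u$,
\begin{equation}\label{holder}
|u|_{C_0^\beta}\simeq\sup_{h>0}h^{1-\beta/2}|\Delta e^{h\Delta}u|_\infty ,
\end{equation}
and $u\in C_0^\beta$ if the right side is finite \cite[Section 3.1]{Lun}. Consequently, for $u$ in $C_0^{1/2}$ and in $C_0^\beta$ with $\beta\le1/2$, respectively,
\begin{equation}\label{cons}
|u-e^{t\Delta}u|_\infty\le Ct^{1/4}[u],\qquad
|u-e^{t\Delta}u|_\infty+|u|_{\cB_t}\le Ct^{\beta/2}|u|_{C_0^\beta}.
\end{equation}

We need a version of \eqref{holder} that uses H\"older continuity at a single point.

\begin{lemma}\label{l:point}
Let $u\in C_0$ and $y\in\Omega$, and suppose that $|u(y')-u(y)|\le H|y'-y|^{1/2}$ for all $y'\in\overline\Omega$. Then for $k=1,2$ and $|\arg z|\le\vartheta$,
\[
|(\Delta^ke^{z\Delta}u)(y)|\le CH|z|^{1/4-k}.
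\]
\end{lemma}

\begin{proof}
For the function $u-u(y)$ the bound follows from \eqref{gauss}. It remains to treat the constant $u(y)$. Let $\ell=\operatorname{dist}(y,\partial\Omega)$, so that $|u(y)|\le H\ell^{1/2}$. If $\ell^2\le|z|$, use \eqref{gauss} again.

Otherwise take $\chi\in C_c^\infty(B(y,\ell))$ with $0\le\chi\le1$, $\chi=1$ on $B(y,\ell/2)$ and $|\Delta\chi|\le C\ell^{-2}\le C/|z|$. In
\[
\Delta^ke^{z\Delta}1=\Delta^{k-1}e^{z\Delta}\Delta\chi+\Delta^ke^{z\Delta}(1-\chi),
\]
both $\Delta\chi$ and $1-\chi$ vanish on $B(y,\ell/2)$. So the value at $y$ is at most $C|z|^{-k}e^{-\kappa\ell^2/(8|z|)}$ in modulus. Finally, $\ell^{1/2}e^{-\kappa\ell^2/(8|z|)}\le C|z|^{1/4}$.
\end{proof}

\subsection{A linear problem with slowly varying coefficient}

\begin{lemma}\label{l:aux}
Let $0<c_1\le c_2$. There are $\eps,C>0$, independent of $T\le\infty$, with the following property. Let $b:J\times\overline\Omega\to[c_1,c_2]$ be continuous, with
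\begin{equation}\label{slow}
[b(s)]\le\eps s^{-1/4},\qquad|b(s)-b(t)|_\infty\le\eps(t/s)^{1/4}\qquad(0<s\le t<T).
\end{equation}
Then for every $g\in\mG$ the problem
\begin{equation}\label{aux}
d_t=\Delta(M_bd+g),\qquad d(0)=0,
\end{equation}
has a unique weak solution $d\in\mX$, and $\|d\|\le CN(g)$.
\end{lemma}

\begin{proof}
\emph{Constant coefficients.} Fix $c\in[c_1,c_2]$ and $(t,y)\in J\times\Omega$. Let $f\in\mG$ satisfy
\begin{equation}\label{atpoint}
|f(s,y')-f(s,y)|\le Ht^{1/4}s^{-1/2}|y'-y|^{1/2}\qquad(0<s<t,\ y'\in\overline\Omega).
\end{equation}
For $h\ge0$ the numbers $h+(t-s)\lambda_j$ lie in a fixed sector and have modulus comparable to $h+t-s$. By \eqref{diag} and Lemma \ref{l:point},
\begin{equation}\label{two}
\begin{aligned}
|\cS_cf(t)(y)|&\le CH\int_0^t(t-s)^{-3/4}t^{1/4}s^{-1/2}\,ds\le CH,\\
|\Delta e^{h\Delta}\cS_cf(t)(y)|&\le CH\int_0^t(h+t-s)^{-7/4}t^{1/4}s^{-1/2}\,ds\le CHh^{-3/4}t^{-1/4}.
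\end{aligned}
\end{equation}
For the last inequality, split the integral at $t/2$.

Every $f\in\mG$ satisfies \eqref{atpoint} at all $(t,y)$ with $H=N(f)$. So \eqref{holder} gives $\|\cS_cf\|\le CN(f)$. The function $\cS_cf$ is continuous in $H^{-1}$ and locally bounded in $C_0^{1/2}$, hence continuous in $C_0$ on $J$. Thus $\cS_c:\mG\to\mX$ is bounded.

\emph{A priori estimate.} Let $d\in\mX$ solve \eqref{aux}. Fix $(t,y)$ and put $c=b(t,y)$. Then $d=\cS_cf$, where $f=g-(b-c)d_1e_2\in\mG$. The increment of $(b-c)d_1$ between $(s,y)$ and $(s,y')$ is at most
\[
|b(s,y)-b(t,y)|\,|d_1(s,y')-d_1(s,y)|+|b(s,y')-b(s,y)|\,|d_1(s,y')|.
\]
By \eqref{slow}, condition \eqref{atpoint} holds at $(t,y)$ with $H=N(g)+\eps\|d\|$. Therefore \eqref{two} bounds $d(t)(y)$ and $\Delta e^{h\Delta}d(t)(y)$, with constants independent of $(t,y)$. Taking suprema and using \eqref{holder}, we find
\[
\|d\|\le CN(g)+C\eps\|d\|.
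\]
For small $\eps$ this proves the estimate and uniqueness.

\emph{Existence.} For $0\le\theta\le1$, the coefficient $b^\theta=c_1+\theta(b-c_1)$ satisfies the same hypotheses. Define bounded operators on $\mG$ by
\[
L_\theta f=f-\theta(M_b-M_{c_1})\cS_{c_1}f .
\]
The function $d=\cS_{c_1}f$ solves \eqref{aux} with coefficient $b^\theta$ and $g=L_\theta f$. Hence
\[
N(f)\le N(L_\theta f)+C\|d\|\le CN(L_\theta f)
\]
uniformly in $\theta$. Since $L_0$ is the identity, the method of continuity shows that $L_1$ is onto.
\end{proof}

\subsection{The nonlinear equation and completion of the proof}

\emph{Assertion (1).} Let $\eta=|x_0|_{\cB_T}$, $x^0(t)=e^{t\Delta}x_0$ and $b=\sigma'(Z^0)$, where $Z^0$ is the first component of $x^0$. The maximum principle for the heat equation gives $|Z^0|\le R$. So $b$ takes values in a fixed interval $[c_1,c_2]\subset(0,\infty)$. We have $N(x^0)=\eta$, and by \eqref{cons}
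\[
|Z^0(s)-Z^0(t)|_\infty=|(1-e^{(t-s)\Delta})Z^0(s)|_\infty\le C\eta(t/s)^{1/4}.
\]
Thus \eqref{slow} holds if $\rho$ is small.

The function $x=x^0+d$ solves \eqref{sys} if and only if $d$ solves \eqref{aux} with
\[
g=F(x^0)-x^0-P(d)e_2,\qquad P(d)=\sigma(Z^0+d_1)-\sigma(Z^0)-\sigma'(Z^0)d_1 .
\]
Clearly $N(F(x^0)-x^0)\le C\eta$. Let $\|d\|,\|\bar d\|\le r\le1$. Then $P(d)-P(\bar d)=(d_1-\bar d_1)q$, where
\[
q=\int_0^1\big(\sigma'(Z^0+\theta d_1+(1-\theta)\bar d_1)-\sigma'(Z^0)\big)\,d\theta .
\]
As $\sigma'$ is Lipschitz on $[-R-1,R+1]$, we have $|q|\le Cr$ and $[q(t)]\le C(r+\eta)t^{-1/4}$. Hence $N(P(d)-P(\bar d))\le C(r+\eta)\|d-\bar d\|$.

Let $\cT(d)$ be the solution of \eqref{aux} with this $g$. By Lemma \ref{l:aux}, for some $C\ge1$,
\[
\|\cT(0)\|\le C\eta,\qquad\|\cT(d)-\cT(\bar d)\|\le C(r+\eta)\|d-\bar d\|.
\]
Choose $r\le1/(4C)$ so small that $\sigma'>0$ on $[-R-r,R+r]$, and take $\rho\le r/(2C)$. Then $\cT$ maps the ball of radius $r$ into itself with Lipschitz constant at most $1/2$. Its fixed point satisfies $\|d\|\le2C\eta$. This proves (1).

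Since $|Z|\le R+r$, in estimating $x$ we may continue $\sigma$ affinely outside this range. So \eqref{comp} and Lemma \ref{l:smooth} are available. For $0<s<t$ and $h=t-s$ we have
\[
x(t)-x(s)=(1-e^{h\Delta})(x(t)-x(s))+\int_s^t\Delta e^{h\Delta}F(x(\tau))\,d\tau .
\]
Together with $N(x)\le C\eta$, \eqref{holder} and \eqref{cons}, this gives
\begin{equation}\label{equi}
[x(s)]\le C\eta s^{-1/4},\qquad|x(t)-x(s)|_\infty\le C\eta s^{-1/4}(t-s)^{1/4}.
\end{equation}
By Lemma \ref{l:smooth}, $v=F(x)$ lies in $\mE^p(I)$ for every $p$ and every $I\Subset J$, and solves $v_t=M_{\sigma'(Z)}\Delta v$.

\medskip
\emph{Assertion (2).} Apply (1) on the interval $(0,t)$ and use \eqref{cons}. This yields
\begin{equation}\label{init}
|x(t)-x_0|_\infty\le Ct^{\beta/2}|x_0|_{X_{p,\mu}} .
\end{equation}
So $\sigma'(Z)$ is continuous up to $t=0$. Applying \eqref{comp} to $x^0\in\mE^p_\mu$ and taking traces, we get $|F(x_0)|_{X_{p,\mu}}\le C(|x_0|_\infty)|x_0|_{X_{p,\mu}}$. Let $\tilde v\in\mE^p_\mu(0,T')$ solve \eqref{nondiv} with $b=\sigma'(Z)$, $f=0$ and $v_0=F(x_0)$.

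We claim that $v=\tilde v$. H\"older's inequality gives $|\tilde v(t)-F(x_0)|_p\le Ct^{\mu-1/p}$. With \eqref{init}, we get $|v(t)-\tilde v(t)|_p\le Ct^\gamma$ for some $\gamma>0$. Choose $\nu\in(1/p,1]$ with $\nu-1/p<\gamma$. Let $\zeta_h(t)$ vanish for $t\le h$ and equal $1$ for $t\ge2h$, with $|\zeta_h'|\le2/h$. By \eqref{mr},
\[
|\zeta_h(v-\tilde v)|_{\mE^p_\nu(0,T')}\le C|\zeta_h'(v-\tilde v)|_{L_{p,\nu}(0,T';L_p)}\le Ch^{\gamma+1/p-\nu}\to0 .
\]
This proves the claim, and \eqref{comp} gives $x\in\mE^p_\mu(0,T')$.

Let $\bar x$ be a weak solution with continuous curvature $\bar Z$ that agrees with $x$ on $[0,t_0]$, where $0\le t_0<T$. The coefficient $b=\int_0^1\sigma'(\theta Z+(1-\theta)\bar Z)\,d\theta$ is continuous, and it is positive for a short time after $t_0$. The function $w=\Delta^{-1}(x-\bar x)\in\mE^2$ solves $w_t=M_b\Delta w$, $w(t_0)=0$. By Lemma \ref{l:mr} it vanishes for that short time. Hence $\bar x=x$ on $J$.

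\medskip
\emph{Assertion (3).} By (1), $|x(t)|_\cB+t^{1/4}[x(t)]\le C\eta$. In particular $|x(t)|_\infty\le C\eta t^{-1/4}$. So there is $t_1\ge1$, independent of $x_0$, with $|x(t_1)|_\cB\le\eta/2$ and $|Z(t_1)|_\infty\le R$.

Both $x(t_1+t)$ and $e^{t\Delta}x(t_1)$ have $\mX$-norm at most $C\eta$, with $C$ independent of $t_1$. If $2C\rho\le r$, then $x(t_1+\cdot)$ is the solution that (1) assigns to $x(t_1)$. Iterating, we find $\omega\in(0,\omega_{\sigma'(0)})$ with
\begin{equation}\label{decay}
|x(t)|_\cB+t^{1/4}[x(t)]\le Ce^{-\omega t}\eta .
\end{equation}
For $t\ge\tau$, apply Lemma \ref{l:smooth} on $(t-\tau/2,t+1)$. By \eqref{equi} the coefficients are equicontinuous, so $C_*$ does not depend on $t$ or $x_0$. With \eqref{comp} and \eqref{decay} we obtain $|x|_{\mE^p(t,t+1)}\le C(p,\tau)e^{-\omega t}\eta$. Taking the trace at $t$ proves (3).

\medskip
\emph{Assertion (4).} Let $x_0$ range over a bounded subset of $X_{p,\mu}$, subject to \eqref{data}. By \eqref{equi}, \eqref{init} and \eqref{decay}, the coefficients $\sigma'(Z)$ are equicontinuous on $[0,\infty)\times\overline\Omega$ and tend to $\sigma'(0)$ at a uniform rate. So they form a relatively compact set. Apply Lemma \ref{l:mr} on $\mR_+$ to $e^{\omega t}F(x)$. Then use \eqref{comp} and the embedding $\mE^p_\mu(\mR_+)\hookrightarrow BUC(\mR_+;X_{p,\mu})$ from \cite{PS}. \qed

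\subsection{Proof of Proposition \ref{p:nec}}
We may assume $T<\infty$. By continuity in $H^{-1}$, the bound on $|Z(t)|_\infty$ holds for every $t\in[0,T)$. Below, $O(\cdot)$ refers to the $L_\infty$-norm. The function $V=Z+\Theta$ satisfies
\[
V_t=\Delta V-\Delta Z,\qquad Z_{tt}=\Delta^2(V-Z-\sigma(Z)).
\]
For $0<t<h<T/4$, these identities and \eqref{gauss} give
\[
\Delta^2e^{2h\Delta}V(0)=\Delta^2e^{(2h-t)\Delta}V(t)+O(h^{-2})=e^{(2h-t)\Delta}Z_{tt}(t)+O(h^{-2}).
\]
Multiply by $h^{-1}\chi(t/h)$, where $\chi\in C_c^\infty(0,1)$ has integral one, and integrate by parts twice in $t$. The result is $\Delta^2e^{2h\Delta}V(0)=O(h^{-2})$.

The argument applies from any starting time in $[0,T/2]$. So $\Delta^2e^{h\Delta}\Theta(t)=O(h^{-2})$ there, uniformly in $t$. As $U_t=\Delta(\Theta-\sigma(Z))$, it follows for $0<t<h$ that
\[
\Delta^2e^{h\Delta}U_0=\Delta^2e^{h\Delta}U(t)+O(h^{-2})=\Delta e^{h\Delta}Z_t(t)+O(h^{-2}).
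\]
Averaging as before, we conclude that $\Delta^2e^{h\Delta}x_0=O(h^{-2})$ for $h<T/4$. For larger $h$ this quantity decays exponentially, because $x_0\in H^{-1}$. Integration over $(h,\infty)$ gives $\Delta e^{h\Delta}x_0=O(h^{-1})$. \qed

\section{Proof of Theorem \ref{th:2}}

We compute the $L_2$-norm of the linear response of the curvature, and then interpolate. Note that $0<c-\delta\le\sigma'\le c+\delta$.

\subsection{Existence and uniqueness}
Let $\cK f$ be the first component of $\cS_c(fe_2)$. By Lemma \ref{l:mr}, $\cK$ is bounded on the complex space $L_p(\mR_+\times\Omega)$ for $1<p<\infty$. Call its norm $k_p$. By causality, $k_p$ also bounds $\cK$ on finite intervals.

Restrict $\cK$ to an eigenspace of $-\Delta$ with eigenvalue $\kappa$, and take the Fourier transform in time, with frequency $\kappa s$. Then $\cK$ becomes multiplication by
\[
-\big((is+M_c)^{-1}\big)_{12}=\Big(c-s^2+\frac{is}{1+is}\Big)^{-1}.
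\]
Plancherel's theorem gives $k_2\le1/\delta_0(c)$, so $\delta k_2<1$.

A function $x$ is a weak solution if and only if
\[
x=e^{t\Delta M_c}x_0-\cS_c\big((\sigma(Z)-cZ)e_2\big).
\]
The first term lies in $L_2(\mR_+\times\Omega)$ when $x_0\in H^{-1}$. The first component of this identity is a fixed point equation for $Z$, with Lipschitz constant $\delta k_2$ on $L_2(J\times\Omega)$ for every $J$. This proves (1), and shows that $x\in L_2(\mR_+\times\Omega)$.

If $0\le a\phi'\le9/10$, take $c=1.45$, so that $\delta\le0.45$. With $u=1+s^2$,
\[
\Big|c-s^2+\frac{is}{1+is}\Big|^2=\Big(3.45-u-\frac1u\Big)^2+\frac{u-1}{u^2}.
\]
For $1\le u\le2$ and for $u\ge4$, the first term is at least $0.64$. For $2\le u\le3.5$, the second is at least $10/49$. For $3.5\le u\le4$, the sum exceeds $1/9+3/16$. Hence $\delta_0(c)^2\ge10/49>0.45^2$.

\subsection{Regularity and decay}
We claim that there is $q>\max\{2,1+n/2\}$ with $\delta k_p<1$ for $2\le p\le q$. By the Riesz--Thorin theorem, $\log k_p$ is convex in $1/p$. If $n\le2$, any $q>2$ close enough to $2$ will do. If $n\ge3$, take $q=n$ and impose $\delta<1/k_n$; this is the condition in (3).

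For such $p$, let $b$ be measurable with $|b-c|\le\delta$, and let $v\in\mE^p$ solve \eqref{nondiv} with $v_0=0$. Then
\[
\Delta v_1=(\cS_cf)_1-\cK\big((b-c)\Delta v_1\big).
\]
So $|\Delta v_1|_{L_p}\le C|f|_{L_p}$ in space-time, and \eqref{mr} follows from the constant coefficient case. Thus the hypothesis of Lemma \ref{l:smooth} holds for $2\le p\le q$, with no continuity assumption on $Z$.

For bounded $I$ we have $\mE^p(I)\hookrightarrow L_{\tilde p}(I\times\Omega)$ if $1/\tilde p>1/p-2/(n+2)$, and $\mE^q(I)\hookrightarrow C(\overline I;C_0)$. Starting from $p=2$, finitely many applications of Lemma \ref{l:smooth} give
\[
|F(x)|_{\mE^q(t+\tau,t+2)}\le C(\tau)|x|_{L_2((t,t+2)\times\Omega)}\qquad(t\ge0,\ 0<\tau\le1).
\]
Hence $x\in C((0,\infty);C_0)$, and $|x(t)|_\infty\to0$ as $t\to\infty$. Now Lemma \ref{l:smooth} applies for every $p$. With \eqref{comp} it gives $x\in\mE^p(I)$ for all $I\Subset(0,\infty)$.

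For large $t_0$, the state $x(t_0)\in X_p$ satisfies \eqref{data} with $R=1$ and $T=\infty$. Theorem \ref{th:1}(4) and uniqueness give $e^{\omega t}x\in\mE^p(t_0,\infty)$. If $x_0\in X_{p,\mu}$, then \eqref{data} holds for some $R$ and small $T$. Theorem \ref{th:1}(2) and uniqueness then give $x\in\mE^p_\mu$ near $t=0$. This proves (2) and (3). \qed

\section{Proof of Theorem \ref{th:3}}

Replacing $x$ by $\sqrt a\,x$, we may assume $\sigma(z)=z+z^3$. We treat the stress $S$ as a separate unknown in the linear system
\begin{equation}\label{lin}
Z_t=\Delta U,\qquad U_t=\Delta(\Theta-S),\qquad\Theta_t=\Delta(\Theta-U),
\end{equation}
and drive the residual $\cR(Z,S)=|S-\sigma(Z)|$ to zero. For $\psi\in C_c^\infty(Q)$, a solution of \eqref{lin} is given by
\begin{align*}
Z[\psi]&=\Delta^2(\partial_t-\Delta)\psi,&U[\psi]&=\Delta\partial_t(\partial_t-\Delta)\psi,\\
\Theta[\psi]&=-\Delta^2\partial_t\psi,&S[\psi]&=\Theta[\psi]-\partial_t^2(\partial_t-\Delta)\psi .
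\end{align*}
Write $x[\psi]=(Z,U,\Theta)[\psi]$ and $v[\psi]=(Z,S)[\psi]$. Let $Q_t$ be the slice of $Q$ at time $t$, and let $\cD(B)=[-B,B]\times[-B^3,B^3]$.

\subsection{Periodic waves}
A \emph{wave} is a bounded periodic function $(z,u,\theta,s)$ of $\xi\in\mR$, with mean zero, of one of two types:
\begin{enumerate}
\item[(I)] $z=u=\theta=0$;
\item[(II)] $u'=z$, $(s-\theta)'=-u$ and $\theta'=\theta+z$.
\end{enumerate}
It has \emph{size at most $B$} if $|z|,|\theta|\le B$, $|u|\le B^2$ and $|s|\le B^3$. Mollification preserves the type and these bounds. Means over a period are written $\langle\cdot\rangle$.

The next lemma reaches the graph of $\sigma$ in two moves, up to an error of order $B$. This is small compared with the stress, which is of order $B^3$.

\begin{lemma}\label{l:waves}
There are absolute constants $K>1$ and $\Lambda\ge2$ with the following property. Put $\cR_K(z,s)=\min_{1\le k\le K}|s-kz^3|$. For $B\ge1$ and $(z_0,s_0)\in\cD(B)$, each of the following pointwise bounds is satisfied by some wave of size at most $\Lambda B$:
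\begin{enumerate}
\item[(a)] $\cR(z_0+z,s_0+s)\le\cR_K(z_0,s_0)+\Lambda B$;
\item[(b)] $\cR_K(z_0+z,s_0+s)\le\Lambda B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f(z)$ be either $z^3$ or $\max\{z^3,Kz^3\}$. Consider the oscillator
\[
m''=-V'(m),\qquad V(m)=\int_{f(z_0)}^m\big(f^{-1}(\tau)-z_0\big)\,d\tau .
\]
The potential is $C^1$, strictly convex and coercive, with minimum $0$ at $f(z_0)$. For $E>0$, the level set $\frac12m'^2+V(m)=E$ is a periodic orbit, with mean
\[
\overline m(z_0,E)=\int_{\{V<E\}}\frac{m\,dm}{\sqrt{E-V}}\ \Big/\int_{\{V<E\}}\frac{dm}{\sqrt{E-V}} .
\]
By convexity, $E-V$ is at least a locally uniform multiple of the distance to the ends of the interval $\{V<E\}$. Dominated convergence, after an affine change of variable, shows that $\overline m$ is continuous. Also $\overline m(z_0,E)\to f(z_0)$ as $E\to0$.

Each orbit defines a wave of type (II) by
\[
z=-m'',\quad u=-m',\quad\theta(\xi)=-\int_0^\infty e^{-\tau}z(\xi+\tau)\,d\tau,\quad s=m-\overline m+\theta .
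\]
It satisfies $|\theta|\le\sup|z|$ and
\begin{equation}\label{onwave}
s_0+s=f(z_0+z)+(s_0-\overline m)+\theta .
\end{equation}
The oscillator is invariant under $(z_0,m(\xi),E)\mapsto(\lambda z_0,\lambda^3m(\xi/\lambda),\lambda^4E)$ for $\lambda>0$. So the wave has size at most $C\lambda$ whenever $|z_0|\le\lambda$ and $E\le\lambda^4$.

(a) Let $f(z)=z^3$. For $z_0=1$, fix $E_1\in(0,1]$ so small that the orbit lies in $\{m>0\}$. By Jensen's inequality,
\[
K:=\overline m(1,E_1)=\langle(1+z)^3\rangle>1 .
\]
By continuity, every $k\in(1,K]$ equals $\overline m(1,E)$ for some $E\le E_1$. By scaling and oddness, for any $z_0\ne0$ there is then an orbit with $\overline m=kz_0^3$ and $E\le z_0^4$. For $k=1$ or $z_0=0$ we use the equilibrium. Choose $k$ with $|s_0-kz_0^3|=\cR_K(z_0,s_0)$. Then \eqref{onwave} gives
\[
\cR(z_0+z,s_0+s)\le\cR_K(z_0,s_0)+|\theta|+|z_0+z|,
\]
which proves (a).

(b) Let $f(z)=\max\{z^3,Kz^3\}$. If $\cR_K(z_0,s_0)=0$, take the zero wave. Otherwise, after changing all signs if necessary, we have $s_0>f(z_0)$.

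Consider first the oscillator with parameter $z_0=0$. It satisfies $V(K^{1/4}m)=V(-m)$ for $m>0$. So the numerator of $\overline m(0,1)$ is
\[
(K^{1/2}-1)\int_{\{V<1,\ m<0\}}\frac{|m|\,dm}{\sqrt{1-V}}>0 .
\]
Hence there is $\gamma\in(0,1)$ such that $\overline m(\zeta,1)\ge\gamma$ for $|\zeta|\le\gamma$.

Return to the given $z_0$ and let $\lambda=B/\gamma$. By scaling, $\overline m(z_0,\lambda^4)\ge\gamma\lambda^3\ge s_0$. So $\overline m(z_0,E)=s_0$ for some $E\in(0,\lambda^4]$. For this orbit, \eqref{onwave} gives $\cR_K(z_0+z,s_0+s)\le|\theta|\le CB$.
\end{proof}

\subsection{Localization}
Let $L=\Lambda+2$. We call $v$ \emph{$B$-admissible} if $v:\overline Q\to\cD(B)$ is continuous and $\cR(v)$ has compact support in $Q$.

\begin{lemma}\label{l:local}
Let $B\ge1$ and $\kappa>0$, and let $\Phi,\Psi\ge0$ be continuous on $\mR^2$, with $\Phi\le\cR$. Suppose that for each $v_0\in\cD(B)$ there is a wave of size at most $\Lambda B$ with
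\begin{equation}\label{mean}
\big\langle\Phi(v_0+(z,s))+\kappa|(z,u,\theta)|\big\rangle\le\Psi(v_0).
\end{equation}
Let $v$ be $B$-admissible and $\eps>0$. Then there is $\psi\in C_c^\infty(Q)$ such that $v+v[\psi]$ is $LB$-admissible, $|\psi|\le\eps$, $|x[\psi]|\le3L^2B^2$, and for every $t$
\[
\int_{Q_t}\big(\Phi(v+v[\psi])+\kappa|x[\psi]|\big)\,dy\le\int_{Q_t}\Psi(v)\,dy+\eps .
\]
\end{lemma}

\begin{proof}
Consider first one smooth wave, and write $D=d/d\xi$. Choose a smooth periodic $h$ and a phase $\xi_\lambda$ as follows:
\begin{align*}
\text{(I)}\quad&D^3h=-s,&\xi_\lambda&=\lambda^{1/2}y_1+\lambda^2t;\\
\text{(II)}\quad&D^3(1-D)h=\theta-s,&\xi_\lambda&=\lambda y_1+\lambda^2t .
\end{align*}
This is possible because waves have mean zero and $1-D$ is invertible on periodic functions. In case (II) it follows that $u=D^4(1-D)h$, $z=D^5(1-D)h$ and $\theta=-D^5h$. For $\chi\in C_c^\infty(Q)$ and $\psi=\lambda^{-6}\chi\,h(\xi_\lambda)$, Leibniz's rule gives in both cases
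\begin{equation}\label{wkb}
(Z,U,\Theta,S)[\psi]=\chi\cdot(z,u,\theta,s)(\xi_\lambda)+O(\lambda^{-1}),
\end{equation}
uniformly as $\lambda\to\infty$.

Let $\eps'>0$. By mollification and compactness, $\operatorname{supp}\cR(v)$ is covered by finitely many open balls $Q^i\Subset Q$ with the following property. For each $i$ there is a smooth wave of size at most $\Lambda B$ such that
\[
G_i(t,y,\xi)=\Phi\big(v(t,y)+(z_i,s_i)(\xi)\big)+\kappa|(z_i,u_i,\theta_i)(\xi)|
\]
satisfies $\langle G_i\rangle\le\Psi(v)+\eps'$ on $Q^i$.

Let $O_i=Q^i\setminus\bigcup_{j<i}\overline{Q^j}$, and let $\Sigma$ be the $\gamma$-neighbourhood of $\bigcup_i\partial Q^i$. Every time slice of $\Sigma$ has measure $O(\gamma^{1/2})$, uniformly in $t$. Choose $\chi_i\in C_c^\infty(O_i)$ with $0\le\chi_i\le1$ and $\chi_i=1$ on $O_i\setminus\Sigma$. Let $\psi$ be the sum of the corresponding potentials. Their supports are disjoint, so \eqref{wkb} gives the pointwise bounds and admissibility for large $\lambda$.

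On $\Sigma$ the integrand $\Phi(v+v[\psi])+\kappa|x[\psi]|$ is then bounded independently of $\gamma$. Outside the balls it vanishes, as $\Phi\le\cR$. Off $\Sigma$ it is therefore at most $\sum_i\chi_iG_i(t,y,\xi_\lambda)+o(1)$.

The spatial frequency of each phase tends to infinity, and the functions $\chi_iG_i(t,\cdot,\cdot)$ form a compact family. Hence, by the Riemann--Lebesgue lemma,
\[
\int\chi_iG_i(t,y,\xi_\lambda)\,dy\to\int\chi_i\langle G_i\rangle\,dy\qquad\text{uniformly in }t .
\]
It remains to take $\eps'$ small, then $\gamma$ small, and then $\lambda$ large.
\end{proof}

\begin{lemma}\label{l:step}
There is an absolute constant $C_1$ with the following property. Let $A\ge1$ and $\eps>0$, and let $v$ be $A$-admissible. Then there is $\psi\in C_c^\infty(Q)$ such that $v+v[\psi]$ is $L^3A$-admissible, $|\psi|\le\eps$, $|x[\psi]|\le C_1A^2$, and for every $t$
\[
\int_{Q_t}\big(\cR(v+v[\psi])+A^{-1}|x[\psi]|\big)\,dy\le C_1A^{-2}\int_{Q_t}\cR(v)\,dy+\eps .
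\]
\end{lemma}

\begin{proof}
Put $\kappa=1/A$ and $C_1=9L^6$. If $1\le B\le L^2A$, a wave of size at most $\Lambda B$ satisfies $\Lambda B+\kappa|(z,u,\theta)|\le C_1A$. Define
\[
\Phi_1=\min\{\cR,\ \cR_K+C_1A\},\qquad\Phi_2=\min\{\cR,\ 2C_1A\}.
\]
Condition \eqref{mean} holds in each of the following three cases.

\emph{Case 1: $B=A$, $\Phi=\Phi_2$, $\Psi=C_1A^{-2}\cR$.} On $\cD(A)$ we have $\cR\le3A^3$. Take the wave of type (I) for which
\[
s_0+s=\sigma(z_0)+3A^3\operatorname{sgn}(s_0-\sigma(z_0))
\]
on a fraction $\cR(z_0,s_0)/(3A^3)$ of the period, and $s_0+s=\sigma(z_0)$ on the rest. It has mean zero and size at most $2A$. The mean of $\Phi_2$ along it is at most $2C_1A\cdot\cR(z_0,s_0)/(3A^3)$.

\emph{Case 2: $B=LA$, $\Phi=\Phi_1$, $\Psi=\Phi_2$.} Use the zero wave where $\Phi_2=\cR$, and Lemma \ref{l:waves}(b) elsewhere.

\emph{Case 3: $B=L^2A$, $\Phi=\cR$, $\Psi=\Phi_1$.} Use the zero wave where $\Phi_1=\cR$, and Lemma \ref{l:waves}(a) elsewhere.

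Apply Lemma \ref{l:local} three times in this order, with $\eps/3$, each time to the output of the preceding application. Let $\psi$ be the sum of the three potentials. When the three inequalities are added, the integrals of $\Phi_2$ and $\Phi_1$ cancel, and the assertion follows.
\end{proof}

\subsection{Iteration and completion of the proof}
Fix $\psi_*\in C_c^\infty(Q)$ with $\sup|\psi_*|=1$. For $0<\gamma\le1$ put
\[
\psi_0=\gamma\psi_*,\qquad v^0=(\bar Z,\sigma(\bar Z))+v[\psi_0].
\]
Then $\sup_t\int_{Q_t}\cR(v^0)\,dy\le\eps_0:=C\gamma$. Moreover $v^0$ is $A_0$-admissible for some $A_0$ with $A_0^2\ge2C_1$. Neither $C$ nor $A_0$ depends on $\gamma$. Set
\[
A_k=L^{3k}A_0,\qquad\eps_k=L^{-3k(k-1)}\eps_0,
\]
so that $C_1A_k^{-2}\eps_k\le\eps_{k+1}/2$.

By induction, Lemma \ref{l:step} gives $\psi_{k+1}\in C_c^\infty(Q)$ such that $v^{k+1}=v^k+v[\psi_{k+1}]$ is $A_{k+1}$-admissible,
\[
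|\psi_{k+1}|\le2^{-k-2}\gamma,\qquad|x[\psi_{k+1}]|\le C_1A_k^2,
\]
and
\[
\sup_t\int_{Q_t}\big(\cR(v^{k+1})+A_k^{-1}|x[\psi_{k+1}]|\big)\,dy\le\eps_{k+1}.
\]
The amplitudes grow geometrically, while the errors decay like $L^{-3k^2}$. So for every $p\in[1,\infty)$,
\[
\sum_{k\ge0}\sup_t|x[\psi_{k+1}](t)|_p\le\sum_{k\ge0}\big((C_1A_k^2)^{p-1}A_k\eps_{k+1}\big)^{1/p}\le C(p)\gamma^{1/p}.
\]
Define $x=\bar x+\sum_{k\ge0}x[\psi_k]$. The series converges in every $L_p$, uniformly in $t$. Its sum is continuous in time and supported in $\overline Q$, and it has $L_q$-norm at most $\eps$ if $\gamma$ is small.

Write $v^k=(Z^k,S^k)$. Then $Z^k\to Z$ in $L_3(Q)$ and $S^k-\sigma(Z^k)\to0$ in $L_1(Q)$. Hence $S^k\to\sigma(Z)$ in $L_1(Q)$. Passing to the limit in \eqref{lin}, we obtain
\[
(x-\bar x)_t=\Delta\big(F(x)-F(\bar x)\big)
\]
in the sense of distributions. Both differences are square integrable and supported in $\overline Q$. So $x$ is a weak solution with the same initial value as $\bar x$.

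Finally, $Z-\bar Z=\Delta^2(\partial_t-\Delta)\psi$, where $\psi=\sum_k\psi_k$ is continuous and compactly supported, with $\sup|\psi|\ge\gamma/2$. By the Fourier transform, a nonzero constant coefficient operator is injective on compactly supported distributions. Hence $x\ne\bar x$. \qed

\end{document}
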